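\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\bf R}}
\def\cE{{\cal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Pure Jump Approximations of Stochastic Partial Differential
Equations: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Di Nunno and Zhang that stochastic
partial differential equations driven by normalized small jumps converge in
law to the equation driven by Brownian motion. One energy inequality replaces
both the tightness argument and the martingale problem, and several hypotheses
become unnecessary. Stochastic Burgers equations serve as an illustration.
\end{abstract}

\section{Introduction}

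The variational theory of stochastic partial differential equations (SPDEs)
goes back to \cite{P} and \cite{KR}. It treats equations such as
\begin{equation}\label{eq:intro}
dX_t=-AX_t\,dt+[b_1(X_t)+b_2(X_t)]\,dt+\sigma(X_t)\,dB_t,\qquad X_0=h\in H,
\end{equation}
in a Gelfand triple $V\subset H\subset V^*$. Here $A$ is coercive, $b_1$ and
$\sigma$ are Lipschitz on $H$, $b_2$ is a nonlinearity of Burgers type, and
$B$ is a real Brownian motion.

The small jumps of a L\'evy process, once normalized, are often close in law
to a Brownian motion; see \cite{AR}. Di Nunno and Zhang \cite{DNZ} proved that
this approximation carries over to the solutions of (\ref{eq:intro}). For
$\sigma$ preserving $V$, they establish tightness in $D([0,T],H)$ by expanding
in eigenvectors of $A$, and they identify the limit through a martingale
problem. A second approximation then removes the restriction on $\sigma$.
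Shang and Zhang \cite{SZ} treated the two-dimensional Navier--Stokes equations
with more general jump coefficients. They simplified the tightness step by
estimating a stronger norm, and kept the martingale problem and the two
stages. The heat equation with space-time noise is studied in \cite{CD}.

Our purpose is to prove the theorem of \cite{DNZ} without any of these steps.
We realize the jump noises $L^k$ and $B$ on one probability space so that
$L^k\to B$ uniformly, and we estimate the distance between the corresponding
solutions $X^k$ and $X$. It\^o's formula cannot be applied to $X^k-X$, because
the two processes come with different filtrations. So we approximate $X$ by a
process $U$ with step function coefficients, and substitute $L^k$ for $B$ in
the formula for $U$. The resulting process $U^k$ is still close to $X$, and
It\^o's formula does apply to $X^k-U^k$. The process $X$ then enters only
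through a pathwise inequality, where adaptedness is irrelevant. No auxiliary
equation is solved and no moment of a solution is estimated.

The ingredients have a history. Comparison with test processes having free
drift and diffusion coefficients underlies stochastic variational
inequalities, and Gess and T\"olle \cite{GT} use sequences of such processes
to prove stability with respect to the drift, for a fixed Wiener process; see
also the perturbation estimates of \cite{HJ}. Step approximations of integrands
are central to \cite{KP}. Approximating Brownian functionals by functionals of
a nearby process is familiar from the weak convergence of filtrations
\cite{CMS}. Lemma \ref{lem:energy} combines Lenglart's stopping argument
\cite{L} with the usual exponential weight, which is also used in \cite{DNZ}.
What we add is the combination of these ideas, which lets the energy method
work across different filtrations.

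Section 2 fixes the setting. Section 3 contains the theorem, its proof, and
the application to stochastic Burgers equations.

\section{Framework}

Let $V$ and $H$ be separable Hilbert spaces, with $V$ densely and continuously
embedded in $H$, so that $V\subset H\cong H^*\subset V^*$. We write
$\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$. Let $A$ be
a self-adjoint operator on $H$ with form domain $V$ such that, for some
$\alpha_0,\alpha_1>0$ and $\lambda_0\ge0$,
\begin{equation}\label{eq:coercive}
\alpha_0\|u\|_V^2\le 2\langle Au,u\rangle+\lambda_0|u|_H^2
\le\alpha_1\|u\|_V^2,\qquad u\in V.
\end{equation}
Then $A$ is bounded from $V$ to $V^*$, and the norms of $V$ and $V^*$ are
equivalent to $|(2A+\lambda_0)^{1/2}u|_H$ and $|(2A+\lambda_0)^{-1/2}u|_H$.
By the spectral theorem, the projections $\Pi_n={\bf 1}_{(-\infty,n]}(A)$ map
$V^*$ boundedly into $V$. In each of $V$, $H$ and $V^*$ they are uniformly
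bounded and converge strongly to the identity.

Let $\tilde N$ be a compensated Poisson random measure with intensity
$dt\,\nu(dx)$, where $\nu$ is a $\sigma$-finite measure on
$\R\setminus\{0\}$. For small $\varepsilon>0$ put
\[
\alpha(\varepsilon)=\Big(\int_{|x|\le\varepsilon}x^2\,\nu(dx)\Big)^{1/2},
\qquad
L^\varepsilon_t=\frac1{\alpha(\varepsilon)}\int_0^t\int_{|x|\le\varepsilon}
x\,\tilde N(ds,dx),
\]
where $0<\alpha(\varepsilon)<\infty$. Like $B$, the process $L^\varepsilon$ is
a L\'evy process and a square integrable martingale with predictable quadratic
variation $t$.

Fix $T>0$, $h\in H$, and measurable maps $b_1,\sigma:H\to H$ and
$b_2:V\to V^*$. With $F(u)=-Au+b_1(u)+b_2(u)$, the equations to be compared
are
\begin{align}
X_t&=h+\int_0^tF(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\label{eq:X}\\
X^\varepsilon_t&=h+\int_0^tF(X^\varepsilon_s)\,ds
+\int_0^t\sigma(X^\varepsilon_{s-})\,dL^\varepsilon_s.\label{eq:Xeps}
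\end{align}
We impose the first two conditions of \cite{DNZ}.

\medskip
\noindent{\bf (H.1)} The maps $b_1$ and $\sigma$ are Lipschitz on $H$.

\medskip
\noindent{\bf (H.2)} There are constants $C_1$, $\beta<\frac12$ and
$0<\gamma<1$ such that for $u,v\in V$:

(i) $\langle b_2(u),u\rangle=0$;

(ii) $\langle b_2(u)-b_2(v),u-v\rangle\le\beta\alpha_0\|u-v\|_V^2
+C_1|u-v|_H^2(\|u\|_V^2+\|v\|_V^2)$;

(iii) $\|b_2(u)\|_{V^*}\le C_1|u|_H^{2-\gamma}\|u\|_V^\gamma$.

\medskip
Put $c=\alpha_0\min\{1,1-2\beta\}>0$. Combining (\ref{eq:coercive}) and (H.1)
with (iii), (i) and (ii) respectively, we find $K>0$ such that for $u,v\in V$,
\begin{gather}
\|F(u)\|_{V^*}+|\sigma(u)|_H\le K(1+|u|_H^2)(1+\|u\|_V),\label{eq:growth}\\
2\langle F(u),u\rangle+|\sigma(u)|_H^2+c\|u\|_V^2\le K(1+|u|_H^2),
\label{eq:diss}\\
\begin{split}
2\langle F(u)-F(v),u-v\rangle&+|\sigma(u)-\sigma(v)|_H^2+c\|u-v\|_V^2\\
&\le K(1+\|u\|_V^2+\|v\|_V^2)\,|u-v|_H^2.
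\end{split}\label{eq:mono}
\end{gather}

A solution is an adapted process with paths in $D([0,T],H)\cap L^2(0,T;V)$
that satisfies its equation in $V^*$. As in \cite{DNZ}, the existence and
pathwise uniqueness of solutions to (\ref{eq:X}) and (\ref{eq:Xeps}) is our
standing assumption. (Existence theorems for hemicontinuous drifts and compact
embeddings are in \cite{RSZ} and \cite{KM}; we make no use of either property.)
By the Yamada--Watanabe theorem \cite{Ku}, each solution is adapted to the
completed filtration of its noise, and its law is the same for every
realization of that noise. We denote the laws of $X$ and $X^\varepsilon$ on
$D([0,T],H)$ by $\mu$ and $\mu_\varepsilon$.

\begin{example}\rm
Condition (\ref{eq:coercive}) holds for symmetric, bounded, uniformly elliptic
operators in divergence form on an open set $D\subset\R^d$, with $H=L^2(D)$
and $V=H_0^1(D)$. It also holds for $A=(-\Delta)^s$, $0<s\le1$, with
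$H=L^2(\R^d)$ and $V=H^s(\R^d)$. In the latter case the embedding $V\subset H$
is not compact and $A$ has no eigenvectors.
\end{example}

\section{Approximation by SPDEs with pure jump noise}

It is convenient to regard a path, its drift and its noise coefficient as a
single object. Let $\cE$ be the space of triples $\xi=(u,f,g)$ with
\[
u\in D([0,T],H)\cap L^2(0,T;V),\qquad f\in L^2(0,T;V^*),\qquad g\in L^2(0,T;H),
\]
normed by $\|\xi\|_\cE=[u]+\|f\|_{L^2(0,T;V^*)}+\|g\|_{L^2(0,T;H)}$, where
\[
[u]^2=\sup_{t\le T}\Big(|u_t|_H^2+c\int_0^t\|u_s\|_V^2\,ds\Big).
\]
For a path $u$ we write $\widehat u=(u,F(u),\sigma(u))$. By (\ref{eq:growth}),
a bound on $[u]$ gives a bound on $\|\widehat u\|_\cE$.

Let $L$ be $B$ or a copy of some $L^\varepsilon$, equipped with its own
completed filtration. A random triple $(u,f,g)$ in $\cE$ is an
{\em $L$-triple} if $u$ is adapted, $u_0$ is deterministic, $f$ is
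progressively measurable, $g$ has a predictable representative, and
\[
u_t=u_0+\int_0^tf_s\,ds+\int_0^tg_s\,dL_s,\qquad t\le T.
\]
The $L$-triples form a vector space. If $u$ solves the equation driven by $L$,
then $\widehat u$ is an $L$-triple, with $\sigma(u_{t-})$ as the predictable
representative. For any $L$-triple, It\^o's formula for the square of the norm
\cite{GK} reads
\[
|u_t|_H^2=|u_0|_H^2+2\int_0^t\langle f_s,u_s\rangle\,ds
+2\int_0^t(u_{s-},g_s)_H\,dL_s+\int_0^t|g_s|_H^2\,d[L,L]_s.
\]
Since $[L,L]_t-t$ is a martingale,
\begin{equation}\label{eq:ito}
|u_t|_H^2-|u_0|_H^2-\int_0^t\big(2\langle f_s,u_s\rangle+|g_s|_H^2\big)\,ds
\quad\mbox{is a local martingale.}
\end{equation}

We need three lemmas. The first is the only stochastic estimate in the proof.

\begin{lemma}\label{lem:energy}
Let $(u,f,g)$ be an $L$-triple and let $\rho\ge0$ be progressively measurable
with integrable paths. Put
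\[
R_t=|u_0|_H^2+\int_0^t\Big(2\langle f_s,u_s\rangle+|g_s|_H^2+c\|u_s\|_V^2
-\rho_s|u_s|_H^2\Big)^+ds.
\]
Then for all $a,b>0$,
\begin{equation}\label{eq:energy}
P\Big(e^{-\int_0^T\rho_s\,ds}\,[u]^2>a\Big)\le\frac ba+P(R_T>b).
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Let $\Gamma_t=\exp(-\int_0^t\rho_s\,ds)\le1$. By
(\ref{eq:ito}) and the product rule,
\[
Z_t:=\Gamma_t|u_t|_H^2+c\int_0^t\Gamma_s\|u_s\|_V^2\,ds\le R_t+M_t,
\]
where $M$ is a local martingale with $M_0=0$. We may assume $R_0\le b$, since
otherwise $P(R_T>b)=1$. Let $\tau=T\wedge\inf\{t:R_t>b\}$. As $R$ is
continuous, $0\le Z_{t\wedge\tau}\le b+M_{t\wedge\tau}$. Thus
$b+M_{t\wedge\tau}$ is a nonnegative supermartingale, and the maximal
inequality gives $P(\sup_{t\le\tau}Z_t>a)\le b/a$. Finally, $\tau=T$ on
$\{R_T\le b\}$, and $\Gamma_T[u]^2\le\sup_{t\le T}Z_t$. $\blacksquare$

\medskip
The second lemma is classical and concerns only the real-valued noise.

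\begin{lemma}\label{lem:coupling}
Suppose that $\varepsilon_k/\alpha(\varepsilon_k)\to0$. On some probability
space there are copies $L^k$ of $L^{\varepsilon_k}$ and a Brownian motion $B$
such that $\sup_{t\le T}|L^k_t-B_t|\to0$ almost surely.
\end{lemma}

\noindent{\bf Proof}. We have
$Ee^{i\theta L^\varepsilon_1}=e^{\Psi_\varepsilon(\theta)}$, where
\[
\Psi_\varepsilon(\theta)=\int_{|x|\le\varepsilon}
\Big(e^{i\theta x/\alpha(\varepsilon)}-1
-\frac{i\theta x}{\alpha(\varepsilon)}\Big)\nu(dx),
\qquad
\Big|\Psi_\varepsilon(\theta)+\frac{\theta^2}2\Big|
\le\frac{|\theta|^3}6\,\frac{\varepsilon}{\alpha(\varepsilon)}
\]
by Taylor's formula. So $L^{\varepsilon_k}_1\to B_1$ in law. For L\'evy
processes, convergence in law at time $1$ implies convergence in law in the
Skorokhod space \cite[Corollary VII.3.6]{JS}. Skorokhod's representation
theorem \cite[Theorem 6.7]{B} provides copies that converge almost surely. The
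convergence is uniform on $[0,T]$ because $B$ is continuous. $\blacksquare$

\medskip
On this probability space, let $X^k$ and $X$ be the solutions driven by $L^k$
and $B$. The third lemma moves $X$, up to a small error, into the filtration
of $L^k$.

\begin{lemma}\label{lem:transfer}
There are $L^k$-triples $\eta^k$ such that $\|\eta^k-\widehat X\|_\cE\to0$ in
probability.
\end{lemma}

\noindent{\bf Proof}. Put $d(\eta)=E[1\wedge\|\eta-\widehat X\|_\cE]$. It is
enough to show that the infimum of $d$ over all $L^k$-triples tends to $0$ as
$k\to\infty$. Fix $\delta>0$.

\medskip
\noindent Step 1. Smoothing in space. The $B$-triples
$\Pi_n\widehat X=(\Pi_nX,\Pi_nF(X),\Pi_n\sigma(X))$ converge to $\widehat X$
in $\cE$ almost surely. Indeed, the three $L^2$ norms converge by dominated
convergence, and $\Pi_n\to I$ uniformly on the range of the path $X$, which is
relatively compact in $H$. Fix $n$ with $d(\Pi_n\widehat X)<\delta$.

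\medskip
\noindent Step 2. Step function coefficients. For $w\in D([0,T],\R)$ consider
expressions of the form
\[
\phi_t(w)=\sum_{j=0}^{m-1}\phi^j(w_{t_0},\dots,w_{t_j})\,
{\bf 1}_{(t_j,t_{j+1}]}(t),
\]
where $0=t_0<\dots<t_m=T$ and each $\phi^j:\R^{j+1}\to V$ is bounded and
continuous. Given two of them, $\phi$ and $\psi$, define
\[
\eta(w)=(U(w),\phi(w),\psi(w)),\qquad
U_t(w)=\Pi_nh+\int_0^t\phi_s(w)\,ds+\int_0^t\psi_s(w)\,dw_s.
\]
The last integral is a finite sum of terms
$\psi^j(w_{t_0},\dots,w_{t_j})(w_{t\wedge t_{j+1}}-w_{t\wedge t_j})$.
Therefore $w\mapsto\eta(w)$ is continuous from the uniform norm to $\cE$.

The processes $\Pi_nF(X)$ and $\Pi_n\sigma(X)$ are progressively measurable
for the Brownian filtration and have paths in $L^2(0,T;V)$. Any such process
is a limit in probability, in $L^2(0,T;V)$, of processes $\phi(B)$. To see
this, first approximate it by bounded adapted step processes, as in the
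construction of the It\^o integral. Then approximate the value on
$(t_j,t_{j+1}]$ by a bounded continuous function of finitely many $B_s$ with
$s\le t_j$, and add these times $s$ to the partition.

Let $\phi(B)\to\Pi_nF(X)$ and $\psi(B)\to\Pi_n\sigma(X)$ in this sense. By the
continuity of the Lebesgue and It\^o integrals,
$\sup_{t\le T}\|U_t(B)-\Pi_nX_t\|_V\to0$ in probability. Hence
$\eta(B)\to\Pi_n\widehat X$ in $\cE$ in probability, and we can fix $\phi$ and
$\psi$ with $d(\eta(B))<\delta$.

\medskip
\noindent Step 3. Changing the noise. By construction $\eta(L^k)$ is an
$L^k$-triple, and by continuity $\eta(L^k)\to\eta(B)$ in $\cE$ almost surely.
So $d(\eta(L^k))<\delta$ for all large $k$. $\blacksquare$

\begin{theorem}\label{thm:main}
Assume (H.1), (H.2) and
$\lim_{\varepsilon\to0}\varepsilon/\alpha(\varepsilon)=0$. Then for every
$T>0$ the laws $\mu_\varepsilon$ converge weakly to $\mu$ on $D([0,T],H)$ with
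the Skorokhod topology. More precisely, for any $\varepsilon_k\to0$ and any
coupling as in Lemma \ref{lem:coupling},
\begin{equation}\label{eq:conv}
\sup_{t\le T}|X^k_t-X_t|_H^2+\int_0^T\|X^k_t-X_t\|_V^2\,dt\to0
\quad\mbox{in probability.}
\end{equation}
\end{theorem}

\noindent{\bf Proof}. The Skorokhod distance is at most the uniform distance,
so it suffices to prove (\ref{eq:conv}).

Apply Lemma \ref{lem:energy} to $\widehat X^k$ with $\rho=K$. By
(\ref{eq:diss}), $R_T\le|h|_H^2+KT$. Taking this constant for $b$ in
(\ref{eq:energy}) shows that $[X^k]$, and hence $\|\widehat X^k\|_\cE$, is
bounded in probability.

For $\xi=(u,f,g)$ and $\xi'=(u',f',g')$ in $\cE$, define a function of time by
\begin{align*}
q(\xi,\xi')={}&2\langle f-f',u-u'\rangle+|g-g'|_H^2+c\|u-u'\|_V^2\\
&-K(1+\|u\|_V^2+\|u'\|_V^2)\,|u-u'|_H^2.
\end{align*}
Each term comes from a bounded bilinear or four-linear map with values in
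$L^1(0,T)$. For the quartic terms this is the inequality
\[
\int_0^T|(u^1_t,u^2_t)_V\,(u^3_t,u^4_t)_H|\,dt\le c^{-1}[u^1][u^2][u^3][u^4].
\]
So $q:\cE\times\cE\to L^1(0,T)$ is Lipschitz on bounded sets. Moreover,
(\ref{eq:mono}) says that $q(\widehat X^k,\widehat X)\le0$ for almost every
$t$, path by path. If $\eta^k=(U^k,f^k,g^k)$ are the triples of Lemma
\ref{lem:transfer}, it follows that
\begin{equation}\label{eq:key}
\int_0^Tq(\widehat X^k,\eta^k)^+\,dt
\le\big\|q(\widehat X^k,\eta^k)-q(\widehat X^k,\widehat X)\big\|_{L^1(0,T)}
\to0\quad\mbox{in probability.}
\end{equation}

Now apply Lemma \ref{lem:energy} to the $L^k$-triple $\widehat X^k-\eta^k$,
with the weight $\rho^k=K(1+\|X^k\|_V^2+\|U^k\|_V^2)$, which is adapted to the
filtration of $L^k$. For this choice,
\[
R_T=|h-U^k_0|_H^2+\int_0^Tq(\widehat X^k,\eta^k)^+\,dt,
\]
and this tends to $0$ in probability by Lemma \ref{lem:transfer} and
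(\ref{eq:key}). Letting $k\to\infty$ and then $b\to0$ in (\ref{eq:energy}), we
obtain
\[
e^{-\int_0^T\rho^k_s\,ds}\,[X^k-U^k]^2\to0\quad\mbox{in probability.}
\]
The integrals $\int_0^T\rho^k_s\,ds$ are bounded in probability, so
$[X^k-U^k]\to0$ in probability. By Lemma \ref{lem:transfer} the same holds for
$[U^k-X]$, and (\ref{eq:conv}) follows. $\blacksquare$

\begin{remark}\rm
Theorem \ref{thm:main} contains both convergence theorems of \cite{DNZ}
(Theorems 3.5 and 3.6 in the arXiv version). Those assume in addition that
$V\subset H$ is compact, that $A$ has an eigenbasis, and that $\sigma$ either
preserves $V$ with linear growth or is approximable by $V$-valued maps
(conditions (H.4), (H.3)$'$ and (H.3) there).

The proof uses the coefficients only through
(\ref{eq:growth})--(\ref{eq:mono}), so $\gamma=1$ is allowed in (H.2), as
needed for the two-dimensional Navier--Stokes nonlinearity. The assumption
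$\varepsilon/\alpha(\varepsilon)\to0$ serves only to show that
$L^\varepsilon_1\to B_1$ in law, and may be replaced by this property, which
is characterized in \cite{AR}. We do not treat the more general jump
coefficients of \cite{SZ}.
\end{remark}

\begin{example}
Stochastic Burgers equations
\end{example}
Let $\sigma:\R\to\R$ be Lipschitz and $h\in L^2(0,1)$. On the interval
$[0,1]$, with zero boundary values and initial value $h$, consider
\begin{align}
du&=\big(\partial_x^2u+\tfrac12\partial_x(u^2)\big)\,dt+\sigma(u)\,dB_t,
\label{eq:burgers}\\
du^\varepsilon&=\big(\partial_x^2u^\varepsilon
+\tfrac12\partial_x((u^\varepsilon)^2)\big)\,dt
+\sigma(u^\varepsilon_{t-})\,dL^\varepsilon_t.\label{eq:burgerseps}
\end{align}
Take $H=L^2(0,1)$, $V=H_0^1(0,1)$ with $\|u\|_V=|u'|_H$, $A=-\partial_x^2$,
$b_1=0$ and $\langle b_2(u),v\rangle=-\frac12\int_0^1u^2v'\,dx$. Then
(\ref{eq:coercive}) holds with $\alpha_0=\alpha_1=2$ and $\lambda_0=0$, and
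(H.1) is clear. Also $\langle b_2(u),u\rangle=-\frac16\int_0^1(u^3)'\,dx=0$.
Since $|u|_\infty^2\le|u|_H\|u\|_V\le\|u\|_V^2$, we have
\[
\|b_2(u)\|_{V^*}\le\tfrac12|u|_\infty|u|_H\le\tfrac12|u|_H^{3/2}\|u\|_V^{1/2}
\]
and
\begin{align*}
\langle b_2(u)-b_2(v),u-v\rangle
&\le\tfrac12|u+v|_\infty|u-v|_H\|u-v\|_V\\
&\le\tfrac12\|u-v\|_V^2+\tfrac14|u-v|_H^2(\|u\|_V^2+\|v\|_V^2).
\end{align*}
Thus (H.2) holds with $\beta=\frac14$ and $\gamma=\frac12$, and Theorem
\ref{thm:main} gives the following result. The condition $\sigma(0)=0$ imposed
in \cite{DNZ} is not needed.

\begin{theorem}
If $\varepsilon/\alpha(\varepsilon)\to0$ as $\varepsilon\to0$, then the
solution of (\ref{eq:burgerseps}) converges in law in $D([0,T],L^2(0,1))$ to
the solution of (\ref{eq:burgers}).
\end{theorem}

\end{document}
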